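\documentclass[aps,prl,twocolumn,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\spr}{\mathrm{spr}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\begin{document}
\title{Exact Limits to the Protection of Bi-Partite Entanglement in Independent Reservoirs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We find the exact exponential rate at which the best protected concurrence of two atoms decays, for any finite number of levels and arbitrary independent Markovian reservoirs. The rate is a sum of two single-atom quantities, each the slowest decay rate of a coherence between an invariant subspace and its complement. A Bell state attains it, and no other state or passive encoding into several atoms does better. We also give a closed formula for the best rate reachable by periodic local control. For V-type atoms with vacuum induced coherence we obtain the optimal concurrence at every time, even when adaptive local operations and classical communication are allowed. This covers any splitting and dipole angle in vacuum, and parallel dipoles at any temperature.
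\end{abstract}
\maketitle

Quantum networks and memories are useful only while their parts stay entangled. Local noise can remove entanglement in a finite time, even though the coherences of each part decay only exponentially \cite{eberly}. Interference between decay channels, known as vacuum induced coherence (VIC) \cite{gsab,ficek}, offers a passive remedy. Das and Agarwal \cite{das} applied it to two V-type atoms with degenerate upper levels and parallel dipoles in separate vacua. They examined two Bell states and reported that up to about $60\%$ of the concurrence survives (see also the later discussion of their formulas \cite{comment}, and \cite{derkacz} for a common vacuum). Once the levels are split, the dipoles are misaligned or the reservoir is warm, the entanglement is eventually lost. The relevant question is then how slow this loss can be made.

Much is known about whether entanglement survives. Lami and Giovannetti \cite{lami} studied the channels whose powers never break entanglement, and characterized those that retain a finite amount. Hanson, Rouz\'e and Stilck Fran\c{c}a \cite{hanson} showed that a Markovian semigroup breaks entanglement in finite time exactly when it is primitive. Park \cite{park} proved finite-time breaking for the powers of every PPT channel. Less is known about the rate. Factorization laws \cite{konrad} and quantum trajectories \cite{spehner} give rates for qubits, and estimates exist for particular multilevel models \cite{carvalho}. Masajada, Philip and Streltsov \cite{masajada} recently proved that, in the absence of a correctable subspace, entanglement decays exponentially under any intermediate local operations and classical communication (LOCC). Their general bound does not determine the exponent.

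In this paper we determine the exponent, optimized over initial states, for every pair of finite-dimensional local noise processes. The result is given in Eqs.~(\ref{main}) and (\ref{mainc}). We then optimize it over all periodic local control, Eq.~(\ref{opt}), and finally solve the VIC problem beyond the ideal conditions of \cite{das}.

Consider two non-interacting atoms $A$ and $B$, not necessarily identical. Each has a finite number $d$ of levels and obeys a master equation
\begin{equation}\label{me}
\dot\rho={\cal L}\rho=G\rho+\rho G^\dagger+\sum_\nu L_\nu\rho L_\nu^\dagger ,
\end{equation}
with $G=-iH-K$ and $K=\frac12\sum_\nu L_\nu^\dagger L_\nu$. Our main example is the V atom, with upper levels $\ket1,\ket2$ split by $\Delta$ and ground level $\ket3$. Its damping matrix $\Gamma$ acts on the upper levels. It has diagonal entries $\gamma_1,\gamma_2>0$ and a real cross-damping $\gamma_{12}$, where $\gamma_{12}^2\le\gamma_1\gamma_2$ with equality for parallel dipoles. Let $\ket\pm$ be the eigenvectors of $\Gamma$, with eigenvalues
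\begin{equation}
\gamma_\pm=\tfrac12(\gamma_1+\gamma_2)\pm\sqrt{\tfrac14(\gamma_1-\gamma_2)^2+\gamma_{12}^2}.
\end{equation}
For a thermal photon number $\bar n$ the jump operators are
\begin{equation}\label{jumps}
\sqrt{2(\bar n+1)\gamma_\pm}\,\kb3\pm,\qquad \sqrt{2\bar n\gamma_\pm}\,\kb\pm3 .
\end{equation}
The model of \cite{das} is the case $\bar n=\Delta=\gamma_-=0$.

We begin with a single atom. It is convenient to use discrete time, with one step described by an arbitrary channel $\Phi(\rho)=\sum_\mu M_\mu\rho M_\mu^\dagger$. Call a proper nonzero subspace $V$ a \textit{trap} of $\Phi$ if $M_\mu V\subseteq V$ for all $\mu$. Population can enter a trap but cannot leave it. Let $P$ project onto $V$ and let $Q=1-P$. A coherence $X=QXP$ across the trap evolves by
\begin{equation}
\Phi_V(X)=Q\Phi(X)P=\sum_\mu (QM_\mu Q)X(PM_\mu P)^\dagger .
\end{equation}
Since $M_\mu P=PM_\mu P$ and $QM_\mu=QM_\mu Q$, we have $(\Phi^n)_V=(\Phi_V)^n$. Writing $\spr$ for the spectral radius, we define
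\begin{equation}\label{r}
r(\Phi)=\sup_{m\ge1}\ \sup_{V\ {\rm trap\ of}\ \Phi^m}\big[\spr\,(\Phi^m)_V\big]^{1/m}\le1 ,
\end{equation}
with $r=0$ if no power has a trap.

To evaluate $r$, start from the trivial chain $0\subset{\cal H}$. Insert a subspace whenever some power of $\Phi$ has a trap strictly between two consecutive members, and pass to a common power. This ends with a chain
\[
0=V_0\subset V_1\subset\dots\subset V_p={\cal H},
\]
invariant for some $\Phi^m$, which no higher power can refine. The Kraus operators of $\Phi^m$ are then block upper triangular, with diagonal blocks $M^i_\mu$ on $V_i\ominus V_{i-1}$. Put
\begin{equation}\label{R}
T_{ij}(X)=\sum_\mu M^i_\mu XM_\mu^{j\dagger},\qquad R=\max_{i\ne j}\spr\,T_{ij},
\end{equation}
with $R=0$ if $p=1$. The map $(\Phi^m)_{V_k}$ is block triangular with diagonal blocks $T_{ij}$, $i>k\ge j$, and $\spr\,T_{ij}=\spr\,T_{ji}$. Hence $R\le r^m$. We shall see that $R=r^m$, so one such chain suffices.

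We next consider the two atoms together. For a vector $\ket\psi=\sum Z_{xy}\ket x\ket y$, not necessarily normalized, the concurrence is $C(\psi)=2\|\Lambda^2Z\|_2$. Here $\Lambda^2Z$ is the matrix of $2\times2$ minors of $Z$. We write $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$ for the trace, Hilbert--Schmidt and operator norms. For a mixed state, $C(\rho)$ is the minimum of $\sum_\ell C(\psi_\ell)$ over decompositions $\rho=\sum_\ell\kb{\psi_\ell}{\psi_\ell}$. This is the standard extension \cite{rungta} of Wootters' concurrence \cite{wot}. It vanishes only on separable states and does not increase on average under LOCC \cite{vidal}. The largest fraction that can survive $n$ steps is
\begin{equation}
\kappa(n)=\sup_{\rho\ {\rm entangled}}\frac{C\big((\Phi_A^n\otimes\Phi_B^n)\rho\big)}{C(\rho)} .
\end{equation}
Our main result is that, for any two channels and all large $n$,
\begin{equation}\label{main}
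(r_Ar_B)^n\le\kappa(n)\le(r_Ar_B)^n\,e^{a\sqrt{n\ln n}} ,
\end{equation}
where $r_A=r(\Phi_A)$ and $r_B=r(\Phi_B)$. Here and below $a$ denotes constants that depend only on the channels. Since $C\le\sqrt2$ and the lower bound comes from a Bell state, the largest concurrence itself has the same exponent.

Let us first prove the lower bound. Take traps $V_A,V_B$ of a common power $m$ of the two channels. For each atom choose unit vectors $u\in V$ and $v\perp V$, and prepare
\begin{equation}\label{bell}
\ket\Psi=\big(\ket{u_A}\ket{v_B}+\ket{v_A}\ket{u_B}\big)/\sqrt2 .
\end{equation}
After $km$ steps the state $\rho$ has no population in the range of $Q_A\otimes Q_B$, and
\[
(Q_A\otimes P_B)\,\rho\,(P_A\otimes Q_B)=\tfrac12X_A\otimes X_B^\dagger ,
\]
where $X=(\Phi^m)_V^k(\kb vu)$. Every vector $\psi$ in a decomposition of $\rho$ therefore has a vanishing $QQ$ block. Those minors of $Z$ which take one row and one column from each of $P$ and $Q$ are then, up to sign, products of an entry of $\psi_{PQ}$ and an entry of $\psi_{QP}$. Thus $C(\psi)\ge2\|\psi_{QP}\|\|\psi_{PQ}\|$. Summing over the decomposition and using the triangle inequality, we get
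\begin{equation}\label{low}
C(\rho)\ge\|X_A\|_1\|X_B\|_1 .
\end{equation}
Now let $\lambda$ be an eigenvalue of $(\Phi^m)_V$ of largest modulus, and let $Y=QYP$ be a corresponding left eigenoperator with $\|Y\|=1$. Choose $u,v$ with $\langle v|Y|u\rangle=1$. Then $\|X\|_1\ge|\Tr\,Y^\dagger X|=|\lambda|^k$. Since $\kappa(n)^m\ge\kappa(nm)$, the lower bound in (\ref{main}) follows for every $n$.

This entanglement can be held in qubits. If $X=\sum_ls_l\kb{f_l}{e_l}$ is a singular value decomposition, each party can measure which plane ${\rm span}\{e_l,f_l\}$ its atom occupies. The same argument shows that the resulting two-qubit states obey (\ref{low}) on average, without postselection.

For the upper bound we introduce
\begin{equation}
w(\Phi)=\inf\sum_\mu\|\Lambda^2M_\mu\| ,
\end{equation}
with the infimum taken over all Kraus representations. Such determinant bounds are familiar from \cite{konrad,spehner,masajada}. Local Kraus operators send $Z$ to $MZM'^T$, and $\Lambda^2$ is multiplicative. Hence
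\begin{equation}\label{w}
C\big((\Phi_A\otimes\Phi_B)\rho\big)\le w(\Phi_A)\,w(\Phi_B)\,C(\rho).
\end{equation}
Also $w(\Phi\Phi')\le w(\Phi)w(\Phi')$ and $w\le d$. The task is to find a Kraus representation of a high power of $\Phi$ for which this sum is as small as $R$ allows. We replace $\Phi^m$ by $\Phi$ and proceed in three steps.

In the first step we normalize the diagonal blocks. No power of $T_{ii}$ has a trap, since such a trap would refine the chain. By the Perron--Frobenius theorem for completely positive maps \cite{evans,wolf}, $T_{ii}$ is therefore either zero or primitive. In the latter case a similarity transformation and a rescaling turn the $M^i_\mu$ into Kraus operators $N_\mu$ of a channel whose powers converge to $X\mapsto\sigma\Tr X$, with $\sigma>0$.

For two such families $N_\mu$ and $N'_\mu$, let $q$ be the spectral radius of $X\mapsto\sum_\mu N_\mu XN_\mu'^\dagger$. Then $q\le1$, and $q=1$ only if the families agree up to one phase and one unitary conjugation. This is a standard fact about matrix product states \cite{mps}, and we recall the proof. Let $W=\sum_\mu N_\mu\otimes\ket\mu$ and $W'$ be the two isometries. An eigenoperator of the adjoint map satisfies $W^\dagger(Y\otimes1)W'=\lambda Y$, so $|\lambda|\le1$. If $|\lambda|=1$, then $Y^\dagger Y\le\sum_\mu N_\mu'^\dagger Y^\dagger YN'_\mu$. The two sides have the same trace against $\sigma'>0$, so they are equal. It follows that $Y^\dagger Y\propto1$ and $(Y\otimes1)W'=\lambda WY$. By symmetry $YY^\dagger\propto1$, which proves the claim.

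The nonzero blocks thus fall into classes $\alpha$, with
\begin{equation}\label{class}
M^i_\mu=z_iS_i^{-1}N^{\alpha(i)}_\mu S_i,\quad \spr\,T_{ij}=|z_iz_j|\,q_{\alpha(i)\alpha(j)} ,
\end{equation}
where $z_i$ is a scalar, $q_{\alpha\alpha}=1$, and $q_{\alpha\beta}<1$ for $\alpha\ne\beta$.

In the second step we make all diagonal blocks rank one at once, while keeping their overlaps small. For a word $\boldsymbol\mu$ of length $n$, let $N^\alpha_{\boldsymbol\mu}$ be the corresponding product. Regard $N_{\boldsymbol\mu}=\oplus_\alpha N^\alpha_{\boldsymbol\mu}$ as a vector, and form
\[
J=\sum_{\boldsymbol\mu}|N_{\boldsymbol\mu}\rangle\!\rangle\langle\!\langle N_{\boldsymbol\mu}| .
\]
The block $J_{\alpha\alpha}$ is a Choi matrix and tends to $\sigma_\alpha\otimes1$. For $\alpha\ne\beta$, the entries of $J_{\alpha\beta}$ are matrix elements of the $n$th power of a map with spectral radius $q_{\alpha\beta}$. For $n\ge d^2$ they are at most $an^{d^2}q_{\alpha\beta}^n$ in modulus.

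Label these entries $J_{ef}$ by a matrix unit $e$ of class $\alpha$ and a matrix unit $f$ of class $\beta>\alpha$. For each of them introduce the operator
\[
|J_{ef}|^{1/2}\big[\exp(i\arg J_{ef})\,e\oplus f\big].
\]
These operators reproduce all off-diagonal blocks of $J$ exactly, and their contribution to the diagonal blocks tends to zero. What remains of $J$ is block diagonal, and its blocks tend to $\sigma_\alpha\otimes1$. This is an interior point of the cone of separable matrices \cite{gurvits}, a fact used for primitive channels in \cite{hanson}. For large $n$ the remainder is therefore generated by rank-one operators, each lying in a single class.

We have obtained a family $\tilde N_\ell$ with the same $J$, all of whose blocks have rank at most one, and
\begin{equation}\label{overlap}
\sum_\ell\|\tilde N^\alpha_\ell\|\,\|\tilde N^\beta_\ell\|\le an^{d^2}q_{\alpha\beta}^n .
\end{equation}
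For $\alpha=\beta$ this bound follows from $\Tr J_{\alpha\alpha}\le d$. Two families with the same $J$ are related, after padding with zeros, by a unitary matrix: $\tilde N_\ell=\sum_{\boldsymbol\mu}U_{\ell\boldsymbol\mu}N_{\boldsymbol\mu}$. We apply the same unitary to the full products $M_{\boldsymbol\mu}$. This gives Kraus operators $\tilde M_\ell$ of $\Phi^n$ that are block upper triangular, with nonzero diagonal blocks of the form $z_i^nS_i^{-1}\tilde N_\ell^{\alpha(i)}S_i$.

Let $D_\ell$ be the block diagonal part of $\tilde M_\ell$. Its nonzero singular values are the norms of its nonzero blocks, and $\|\Lambda^2D_\ell\|$ is the product of its two largest singular values. Equations (\ref{class}) and (\ref{overlap}) then give
\begin{equation}\label{delta}
\sum_\ell\|\Lambda^2D_\ell\|\le\sum_{\ell}\sum_{i<j}\|\tilde M_\ell^i\|\,\|\tilde M^j_\ell\|\le\delta_n\equiv an^{d^2}R^n .
\end{equation}

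In the third step we restore the transitions between blocks. Give the grade $i+j$ to the antisymmetric product of vectors from blocks $i$ and $j$. Then $\Lambda^2\tilde M_\ell=\Lambda^2D_\ell+E_\ell$, where the first term preserves the grade and $E_\ell$ strictly lowers it. Moreover $\sum_\ell\|E_\ell\|\le2\sum_\ell\|\tilde M_\ell\|^2\le2d$. The grades lie between $2$ and $2p$, so any product containing more than $2p-2$ factors $E_\ell$ vanishes. Expanding a product of $h\ge2p$ Kraus operators, we find
\begin{equation}
w(\Phi^{nh})\le\sum_{j=0}^{2p-2}\binom hj(2d)^j\,\delta_n^{\,h-j}.
\end{equation}
If $R=0$ the right side is zero. Otherwise, for $t$ steps in all, take $n=\lceil\sqrt{t\ln t}\,\rceil$ and $h=\lfloor t/n\rfloor$. The leftover steps cost at most a factor $d$, and so
\[
\ln w(\Phi^t)\le t\ln R+O(h\ln n+n)=t\ln R+O(\sqrt{t\ln t}).
\]
Returning to the original channel, we use $R\le r^m$ and (\ref{w}) to obtain the upper bound in (\ref{main}). Taking $B$ to be a noiseless qubit and comparing with the lower bound also gives $r^m\le R$. Thus $R=r^m$, and the supremum in (\ref{r}) is attained whenever a trap exists.

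We now return to continuous time. Call $V$ a trap of ${\cal L}$ if it is invariant under $G$ and all $L_\nu$. It is then a trap of every $e^{t{\cal L}}$. Let $b$ be the slowest decay rate of $X\mapsto Q{\cal L}(X)P$, minimized over traps, with $b=\infty$ if there is none. Choose $\tau>0$ such that, for every $T=m\tau$, the exponential $e^{T\lambda}$ separates the distinct eigenvalues $\lambda$ of $G$. Only countably many $\tau$ are excluded.

The no-jump and one-jump terms of the Dyson series show that a trap of $e^{T{\cal L}}$ is invariant under $e^{TG}$ and $e^{TG}L_\nu$. As $G$ is a polynomial in $e^{TG}$, it is a trap of ${\cal L}$. Hence $r(e^{\tau{\cal L}})=e^{-b\tau}$, and $b$ can be read from any maximal chain of traps of ${\cal L}$. Since $\kappa$ decreases with time, (\ref{main}) becomes, for large $t$,
\begin{equation}\label{mainc}
e^{-(b_A+b_B)t}\le\kappa(t)\le e^{-(b_A+b_B)t+a\sqrt{t\ln t}} .
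\end{equation}
When $b_A+b_B$ is finite, the argument leading to (\ref{low}) shows that one fixed Bell state (\ref{bell}) achieves the lower bound at all $t\ge0$. The values $b_A+b_B=0$ and $\infty$ correspond to the known cases of permanent storage and of finite-time death of all states \cite{lami,hanson}. Equation (\ref{mainc}) gives the rate everywhere in between.

One might hope to gain by encoding into several atoms on each side. This does not change the exponent, because
\begin{equation}
r(\Phi\otimes\Phi')=\max\{r(\Phi),r(\Phi')\}.
\end{equation}
Indeed, for a common power, the lexicographically ordered product of the two chains has blocks that are primitive or zero. Zero blocks may be refined freely and contribute nothing. The other mixed maps are $T_{ij}\otimes T'_{kl}$, with $i\ne j$ or $k\ne l$. Each factor has spectral radius at most one, and $\spr\,T_{11}=\spr\,T'_{11}=1$. The identity now follows from (\ref{R}).

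Active control can do more. Suppose that after each application of $\Phi$ a local channel acts on the atom and a finite classical register. This allows pulses, measurements and feedback. Let the operations repeat with any period $s$, so that one cycle is a channel $\Theta$ to which (\ref{main}) applies. Let $\Pi_u$ project onto the support of $\Phi(\kb uu)$. We claim that
\begin{equation}\label{opt}
\max_{\rm control}r(\Theta)^{1/s}=c(\Phi)\equiv\max_{u\perp v}\big\|(1-\Pi_u)\Phi(\kb vu)\big\|_1 ,
\end{equation}
where $u,v$ are unit vectors. The last maximum exists because it equals the maximum of $|\Tr\,Y^\dagger\Phi(\kb vu)|$ over the compact set on which $\|Y\|\le1$ and $\Phi(\kb uu)Y=0$.

To prove the claim, note that $c\le1$ for every channel. A classical register does not increase $c$. For $u=\sum_ju_j\otimes\ket j$ and $v=\sum_jv_j\otimes\ket j$, the dephased output is a direct sum over $j$. The factor $1-\Pi_{u_j}$ removes the component of $v_j$ along $u_j$, so the norm is at most $c(\Phi)\sum_j\|u_j\|\|v_j\|\le c(\Phi)$.

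Next let ${\cal E}$ be any channel and $V$ any subspace, and let $V'$ be the support of ${\cal E}(P_V)$. For $X=Q_VXP_V$, a singular value decomposition of $X$ gives
\[
\|Q_{V'}{\cal E}(X)P_{V'}\|_1\le c({\cal E})\|X\|_1 .
\]
The rest of ${\cal E}(X)$ is supported in $V'$ on both sides. Start from a trap $V$ of $\Theta^m$ and apply this estimate to each factor of $\Theta^m$ in turn, following the successive supports. The last support lies in $V$, so none of the discarded terms contributes to $(\Theta^m)_V$. Hence $\spr\,(\Theta^m)_V\le c(\Phi)^{sm}$.

Conversely, for optimal $u,v$ write $(1-\Pi_u)\Phi(\kb vu)=\sum_ls_l\kb{f_l}{e_l}$ with $s_l>0$. The $e_l$ lie in the range of $\Pi_u$, and the $f_l$ are orthogonal to it. Complete these vectors to an orthonormal basis with vectors $g_j$. Use the recovery whose Kraus operators are $\kb u{e_l}+\kb v{f_l}$ and $\kb u{g_j}$. Then $u$ spans a trap of the cycle, and $\kb vu$ is an eigenoperator of its coherence map with eigenvalue $\sum_ls_l=c(\Phi)$. This proves (\ref{opt}). The best factor per step for the pair is thus $c(\Phi_A)c(\Phi_B)$, and it needs neither memory nor a period longer than one step.

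We finally apply these results to VIC. The jump operators (\ref{jumps}) have rank one, which yields a bound valid at all times. Every trajectory with a jump has rank at most one, so $w\le\|\Lambda^2M_0\|$, where $M_0$ is the no-jump propagator. The operator $\Lambda^2M_0$ is generated by $G\otimes1+1\otimes G$ on the antisymmetric subspace. For any time-dependent $H$, the Hermitian part of this generator is at most $-k$, where $k$ is the sum of the two smallest eigenvalues of $K$. Combining (\ref{w}) with monotonicity under LOCC, interval by interval, we find for the average concurrence
\begin{equation}\label{locc}
\overline C(t)\le e^{-(k_A+k_B)t}\,C(0).
\end{equation}
This holds for any adaptive sequence of local Hamiltonians and LOCC operations, periodic or not. We assume only that the control leaves the jump operators unchanged and that no noiseless quantum memory is kept between operations.

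In vacuum, $\ket3$ spans a trap and $M_0=1\oplus e^{tG_e}$, where $G_e$ is the restriction of $G$ to the upper levels. Therefore $\|\Lambda^2M_0\|=\|e^{tG_e}\|$. Taking $u=\ket3$ and $v$ a leading right singular vector of $e^{tG_e}$ in (\ref{low}) gives the matching lower bound. Without control we thus have exactly $\kappa(t)=\|e^{tG_e^A}\|\,\|e^{tG_e^B}\|$, and
\begin{equation}\label{bvac}
b=\frac{\gamma_1+\gamma_2}2-{\rm Re}\sqrt{\tfrac14(\gamma_1-\gamma_2+i\Delta)^2+\gamma_{12}^2}.
\end{equation}
For equal rates $\gamma$, a small dipole angle $\theta$ and a small splitting, $b\simeq\gamma\theta^2/2+\Delta^2/8\gamma$. At the parameters of \cite{das} we get $b=0$. The optimal state is then (\ref{bell}) with $v$ the familiar dark state $\ket-$ \cite{gsab}, and it keeps all of its concurrence.

With control, $k=\gamma_-$. A Hamiltonian that cancels $\Delta$ attains (\ref{locc}), so the best concurrence obtainable from a Bell pair is exactly $e^{-(\gamma_-^A+\gamma_-^B)t}$. Control can remove the whole effect of the splitting, but none of the effect of misalignment.

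Noise of higher rank is handled by (\ref{mainc}). For instance, add the dephasing operator $\sqrt{2\gamma_d}\,(\kb11-\kb22)$ with $\gamma_{12}\ne0$. The chain ${\rm span}\ket3\subset{\cal H}$ is then maximal, and the exact rate is (\ref{bvac}) plus $\gamma_d$.

At $\bar n>0$ the behavior is different. If $\gamma_->0$, the jump operators generate all $3\times3$ matrices, so there is no trap and every state becomes separable in a finite time. Moreover, by the Dyson series, the support of $e^{\tau{\cal L}}(\kb uu)$ contains $e^{\tau G}$ times every product of jump operators applied to $u$. It is thus the whole space, so $c=0$, and no periodic local operations applied at intervals $\tau>0$ avoid this fate. If $\gamma_-=0$ but $\Delta\ne0$, the Hamiltonian couples $\ket-$ to $\ket+$, and again there is no trap.

If $\gamma_-=\Delta=0$, however, the dark state spans a trap. The coherences $\kb3-$ and $\kb+-$ decay at the rates $\bar n\gamma_+$ and $(\bar n+1)\gamma_+$, and so $b=k=\bar n(\gamma_1+\gamma_2)$. Equations (\ref{low}) and (\ref{locc}) now coincide. For identical atoms the state $(\ket-\ket3+\ket3\ket-)/\sqrt2$ has
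\begin{equation}
C(t)=e^{-2\bar n(\gamma_1+\gamma_2)t},
\end{equation}
and no state or LOCC protocol retains a larger fraction at any time. The same optimum holds for $\Delta\ne0$ once the splitting is cancelled by control. A thermal two-level atom has no trap, so VIC replaces finite-time death by an exponential decay at every temperature.

The best protection of concurrence against independent Markovian reservoirs is thus fixed by a single-atom quantity, the slowest coherence across a trap. We have not shown that the correction $\sqrt{n\ln n}$ in (\ref{main}) is sharp. We also leave open whether non-periodic adaptive LOCC can improve on (\ref{opt}) for a general channel.

\end{document}
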